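\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tot}{Tot}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
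\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Closures of strata in the moduli of sheaves on ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stack of torsion-free sheaves on a ribbon is stratified by complete type, and Savarese and Viviani found when the closure of one stratum meets another. We determine the closures themselves, for every ribbon, in every rank and in every characteristic. We show that the intersection of a closure with a stratum is irreducible, compute its dimension, and deduce exactly when one stratum is contained in the closure of another. If the reduced curve has positive genus, we also show that all the irreducible components of the moduli space of semistable sheaves have a common point.
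\end{abstract}

\maketitle

\section*{Introduction}

A \emph{ribbon} over an algebraically closed field $k$ is a projective curve $X$ whose reduced curve $C$ is smooth and connected, and whose nilradical $\cN$ has square zero and is a line bundle on $C$. We determine how torsion-free sheaves on $X$ specialize. The characteristic of $k$ is arbitrary, and $X$ need not be split or lie on a surface.

\subsection*{Motivation}

If $X=2C\subset\Tot(L)$, a torsion-free sheaf on $X$ is a Higgs bundle $\varphi\colon E\to E\otimes L$ with $\varphi^2=0$. Fixing the rank and the degree of $\im\varphi$ defines a stratum, the global analogue of a conjugacy class of square-zero matrices. The closure of such a conjugacy class is a union of classes, cut out by a rank inequality. The closure of a stratum is usually not a union of strata. To know how the components of the moduli stack are glued, one must therefore find which sheaves of a given stratum lie in a given closure, and how large this set is.

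\subsection*{Previous results}

The complete type comes from the work of Dr\'ezet \cite{D1,D2}. Savarese and Viviani \cite[Thm.~A]{SV} proved that the strata are smooth and irreducible, and found when the closure of one stratum \emph{meets} another. In \cite[Thm.~B]{SV} they list the strata whose closures are irreducible components. Their theorems do not describe the intersections, or say which closures contain a given stratum.

More is known in generalized rank two. Chen and Kass \cite{CK} studied specializations of generalized line bundles and the connectedness of the moduli space, and Savarese \cite{S1} found the components that contain all semistable rank two bundles on $C$. In higher rank, \cite{S2} gives sufficient conditions for a bundle on $C$ to deform off $C$. For $L=\omega_C$, the bundles on $C$ lying in the closure of another stratum are wobbly. Pal and Pauly \cite{PP} found which of these loci are divisors in rank two. In any rank the whole wobbly locus has pure codimension one \cite{FK}, but this does not give the codimension of the individual loci.

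\subsection*{Our results}

Let $g$ be the genus of $C$, and put
\[
\delta=-\deg\cN,\qquad \nu=\delta-(2g-2).
\]
The cases $\nu>0$, $\nu=0$ and $\nu<0$ are the Fano, Calabi--Yau and canonically polarized cases of \cite{SV}. The \emph{class} of a coherent sheaf $E$ on $C$ is $[E]=(\rk E,\deg E)$. We write $\mu$ for the slope, and
\[
\chi\big((r,d),(r',d')\big)=(1-g)rr'+rd'-r'd
\]
for the Euler form. We denote by $\ext(\xi,\zeta)$ the dimension of $\Ext^1_C(A,B)$ for a general pair of sheaves of classes $\xi,\zeta$.

For a sheaf $F$ on $X$, let $F^{(1)}\subseteq F$ be the subsheaf killed by $\cN$. The \emph{complete type} $\tau=(r_0,r_1;d_0,d_1)$ of $F$ is defined by $[F/\cN F]=(r_0,d_0)$ and $[\cN F]=(r_1,d_1)$. Our answers are expressed through the sheaf
\[
\Gamma(F)=F^{(1)}/\cN F,\qquad\text{of class}\quad\gamma_\tau=(r_0-r_1,\ d_0-d_1-r_1\delta).
\]
Let $\cM_X(R,D)$ be the stack of torsion-free sheaves with $r_0+r_1=R>0$ and $d_0+d_1=D$, and let $\cM(\tau)$ be the reduced stratum of type $\tau$. By \cite[Thm.~A]{SV}, it is non-empty exactly when $(r_1,d_1)$ is the class of a vector bundle (possibly zero) and $\gamma_\tau$ is the class of a sheaf. Such types are called \emph{admissible}, and for them $\cM(\tau)$ is irreducible of dimension $R^2(g-1)+r_0r_1\nu$. Order the types lexicographically by $(r_1,d_1)$. Part (3) of the same theorem says that $\ov{\cM(\tau)}$ meets $\cM(\wt\tau)$ if and only if $\tau\ge\wt\tau$.

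From now on $\tau>\wt\tau$ are admissible types with the same $(R,D)$, and
\[
\alpha=(s,t)=(r_1-\wt r_1,\ d_1-\wt d_1),\quad \beta=(s,t+s\delta),\quad
\gamma=(a,e)=\gamma_\tau,\quad \wt\gamma=(\wt a,\wt e)=\gamma_{\wt\tau}.
\]
Thus $\wt\gamma=\alpha+\gamma+\beta$. A \emph{mirror filtration} of class $\alpha$ and length $n$ on a sheaf $E$ on $C$ is a chain of subsheaves
\[
0=A_0\subseteq A_1\subseteq\dots\subseteq A_n\subseteq B_n\subseteq\dots\subseteq B_1\subseteq B_0=E
\]
such that $[A_n]=\alpha$ and $A_i/A_{i-1}\cong(B_{i-1}/B_i)\otimes\cN$ for all $i$.

The first theorem describes the closure of every stratum.

\begin{ThmA}[see Proposition \ref{P:mirror} and Theorem \ref{T:closure}]
A sheaf $F\in\cM(\wt\tau)$ lies in $\ov{\cM(\tau)}$ if and only if $\Gamma(F)$ has a mirror filtration of class $\alpha$. The intersection $\ov{\cM(\tau)}\cap\cM(\wt\tau)$ is non-empty and irreducible.
\end{ThmA}

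The second computes the dimension of this intersection.

\begin{ThmB}[see Theorem \ref{T:codim}]
Let $c$ be the codimension of $\ov{\cM(\tau)}\cap\cM(\wt\tau)$ in $\cM(\wt\tau)$.
\begin{enumerate}[(1)]
\item If $s=0$, then $c=t\max\{a,1\}$.
\item If $s>0$ and $g\ge1$, then
\[
c=\max\big\{0,\ h-s(s+a)\nu,\ -\chi(\alpha,\gamma+\beta),\ -\chi(\alpha+\gamma,\beta)\big\},
\]
where $h=1$ for $g\ge2$ and $h=\gcd(s,t)$ for $g=1$.
\item If $s>0$ and $g=0$, then
\[
c=\begin{cases}
\max\{\ext(\alpha,\gamma+\beta),\ \ext(\alpha+\gamma,\beta)\}&\text{if }\nu>0,\\
\ext(\alpha,\beta)+\ext(\alpha,\gamma)+\ext(\gamma,\beta)&\text{if }\nu\le0.
\end{cases}
\]
\end{enumerate}
\end{ThmB}

The numbers in (3) are explicit, since a general bundle on $\mathbb P^1$ is balanced. As an instance of (2), in the Calabi--Yau case with $g\ge2$ the intersection is a divisor exactly when both Euler characteristics are at least $-1$.

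The case $c=0$ gives the containment order. For a sheaf $E$ on $C$, let $m_j(E)$ be the largest degree of a subsheaf of rank $j$.

\begin{ThmC}[see Section \ref{S:contain}]\leavevmode
\begin{enumerate}[(1)]
\item We have $\cM(\wt\tau)\subseteq\ov{\cM(\tau)}$ if and only if $\nu>0$, $s>0$ and
\[
\begin{cases}
|\wt a e-a\wt e|\le s\big(\wt a\nu+2s(g-1)\big)&\text{if }g\ge1,\\[2pt]
\lceil\mu(\alpha)\rceil\le\lfloor\mu(\gamma+\beta)\rfloor+1\ \text{ and }\
\lceil\mu(\alpha+\gamma)\rceil\le\lfloor\mu(\beta)\rfloor+1&\text{if }g=0.
\end{cases}
\]
\item If $\nu>0$ and $s>0$, then $F\in\cM(\wt\tau)$ lies in $\ov{\cM(\tau)}$ if and only if
\[
\wt e-s\delta-m_{\wt a-s}(\Gamma(F))\ \le\ t\ \le\ m_s(\Gamma(F)).
\]
\end{enumerate}
\end{ThmC}

Taking the maximal strata recovers the list of components in \cite[Thm.~B]{SV}, with one correction: there are further components when $(g,\delta)=(0,-1)$ (Corollary \ref{C:comp}).

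Finally, none of these intersections is lost on passing to the (semi)stable locus, provided the strata involved meet that locus.

\begin{ThmD}[see Section \ref{S:ss}]
Let $g\ge1$ (resp.\ $g\ge2$), and let $\tau_0<\dots<\tau_n$ be types of semistable (resp.\ stable) sheaves in $\cM_X(R,D)$. Then $\cM(\tau_0)\cap\ov{\cM(\tau_1)}\cap\dots\cap\ov{\cM(\tau_n)}$ contains a semistable (resp.\ stable) sheaf. In particular, all the irreducible components of the moduli space $M_X(R,D)^{ss}$ (resp.\ $M_X(R,D)^s$) have a common point, and this space is connected.
\end{ThmD}

We do not determine the closures on primitive multiple curves of higher multiplicity. Example \ref{Ex:triple} shows that the irreducibility in Theorem A already fails in multiplicity three.

\subsection*{Structure of the paper}

Section \ref{S:prelim} contains preliminaries. Section \ref{S:closure} proves Theorem A and reduces the remaining questions to a closed subset $Z$ of the stack of sheaves on $C$. In Section \ref{S:dim} we show that the codimension of $Z$ is a deformation invariant, and compute it for $\cN^{-1}=\omega_C(\nu p)$, where the tangent map has an extra symmetry. Sections \ref{S:contain} and \ref{S:ss} prove Theorems C and D.

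\section{Sheaves on a ribbon and on its reduced curve}\label{S:prelim}

All sheaves are coherent. A class is \emph{effective} if it is the class of a sheaf on $C$. We write $\omega=\omega_C$.

\subsection{Filtered sheaves on $C$}

Let $\Coh_\xi$ be the stack of sheaves of class $\xi$ on $C$. Let $\Fil(\xi_1,\dots,\xi_n)$ be the stack of filtered sheaves $0=E_0\subseteq\dots\subseteq E_n=E$ with $[E_i/E_{i-1}]=\xi_i$. The following facts are standard, and hold also for smooth projective families of curves; for (2) see \cite[Cor.~3.2]{GHS}.

\begin{fact}\label{F:coh}
Let all the classes be effective.
\begin{enumerate}[(1)]
\item $\Coh_\xi$ is smooth and irreducible of dimension $-\chi(\xi,\xi)$. Its general member is a vector bundle if $\rk\xi>0$, and is $\cO_\fd$ for a reduced divisor $\fd$ otherwise.
\item The map $\gr\colon\Fil(\xi_1,\dots,\xi_n)\to\prod\Coh_{\xi_i}$ is a composition of vector bundle stacks. In particular it is smooth, with irreducible fibres of dimension $-\sum_{i<j}\chi(\xi_j,\xi_i)$.
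\item The map $\Fil(\xi',\xi'')\to\Coh_{\xi'+\xi''}$ is representable and proper. It is smooth at $E'\subseteq E$ if $\Ext^1(E',E/E')=0$.
\end{enumerate}
\end{fact}

In particular
\begin{equation}\label{E:fil}
\dim\Fil(\xi',\xi'')=\dim\Coh_{\xi'+\xi''}+\chi(\xi',\xi'').
\end{equation}

\subsection{Extensions on $X$}

Let $0\to K\to F\to Q\to0$ be an extension on $X$ of two sheaves on $C$. Multiplication by $\cN$ induces a map $Q\otimes\cN\to K$, with image $\cN F$ and kernel $(F^{(1)}/K)\otimes\cN$. We call it the \emph{multiplication map}. The sheaf $F$ is torsion-free if and only if $F^{(1)}$ is a vector bundle on $C$. The next lemma is in \cite[\S3.4]{D2} for a vector bundle $Q$ over a field.

\begin{lemma}\label{L:ext}
Let $T$ be the spectrum of $k$ or of $k[[\pi]]$. Let $\bK,\bQ$ be $T$-flat sheaves on $C_T$, with special fibres $K,Q$. Taking the multiplication map gives an exact sequence
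\[
0\to\Ext^1_{C_T}(\bQ,\bK)\to\Ext^1_{X_T}(\bQ,\bK)\to\Hom(\bQ\otimes\cN,\bK)\to0,
\]
and $\Ext^1_{C_T}(\bQ,\bK)\to\Ext^1_C(Q,K)$ is surjective. If $\bQ$ is locally free, the sequence is exact over any noetherian affine $T$.
\end{lemma}

\begin{proof}
By flatness, $\bQ$ has local projective dimension at most one, and is locally free outside a closed subset that is finite over $T$. The local-to-global spectral sequence then gives $\Ext^2_{C_T}(\bQ,\bK)=0$. The same vanishing holds for locally free $\bQ$ over an affine base. Since $\mathcal Tor_1^{X_T}(\bQ,\cO_{C_T})=\bQ\otimes\cN$, the displayed sequence is the sequence of low degree terms of the change of rings spectral sequence. For the surjectivity, apply $\Hom(\bQ,-)$ to $0\to\bK\xrightarrow{\pi}\bK\to K\to0$.
\end{proof}

We also need a variant of the fibration used in \cite{SV} to compute the dimension of a stratum.

\begin{lemma}\label{L:Gamma}
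For an admissible type $\tau$, the map $\Gamma\colon\cM(\tau)\to\Coh_{\gamma_\tau}$ is smooth, and its non-empty fibres are irreducible. Its image contains every vector bundle of class $\gamma_\tau$. If $r_1>0$, it contains every sheaf of that class of the form $V\oplus\cO_\fd$, with $V$ a vector bundle and $\fd$ an effective divisor.
\end{lemma}

\begin{proof}
In a family of constant type over a reduced base, $F/\cN F$ is flat. Hence $\cN F$, $F^{(1)}$ and $\Gamma(F)$ are flat and commute with base change. So $\cM(\tau)$ is the reduction of the stack of the following data: a point $J\subseteq K$ of $\Fil((r_1,d_1),\gamma_\tau)$ with $K$ locally free, and an extension of $J\otimes\cN^{-1}$ by $K$ on $X$ whose multiplication map is the inclusion. By Lemma \ref{L:ext}, these extensions form a torsor under the vector bundle stack of extensions on $C$. By Fact \ref{F:coh}, the stack of such data is smooth, hence reduced, and its map to $\Coh_{\gamma_\tau}$ is smooth with irreducible or empty fibres.

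For a vector bundle $V$, take $K=J\oplus V$. For $V\oplus\cO_\fd$, take $J=J'\oplus L$ with $L$ a line bundle, and $K=J'\oplus L(\fd)\oplus V$.
\end{proof}

\section{The closure of a stratum}\label{S:closure}

We first solve a closure problem on $C$, and then transfer the answer to $X$.

\subsection{Mirror filtrations}

Put $\kappa=\alpha+\gamma$. Direct computation gives
\begin{equation}\label{E:num}
\chi(\alpha,\gamma)+\chi(\gamma,\beta)=sa\nu,\quad
\chi(\alpha,\gamma)-\chi(\gamma,\beta)=\wt ae-a\wt e,\quad
\chi(\alpha,\beta)=s^2(\nu+g-1).
\end{equation}
Let $\cP$ be the stack of points $I\subseteq K\subseteq E$ of $\Fil(\alpha,\gamma,\beta)$ together with an isomorphism $(E/K)\otimes\cN\cong I$. It is the pull-back of $\gr$ along $(I,H)\mapsto(I,H,I\otimes\cN^{-1})$. So it is smooth and irreducible, and
\begin{equation}\label{E:dimP}
\dim\cP-\dim\Coh_{\wt\gamma}=\chi(\alpha,\kappa)+\chi(\kappa,\beta)=s(s+a)\nu .
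\end{equation}
The forgetful map $\rho\colon\cP\to\Coh_{\wt\gamma}$ is representable and of finite type. Its image consists of the sheaves with a mirror filtration of class $\alpha$ and length one. Define
\[
Z=\ov{\rho(\cP)}\subseteq\Coh_{\wt\gamma}.
\]
This set is irreducible, and its formation commutes with field extensions.

\begin{prop}\label{P:mirror}
\leavevmode
\begin{enumerate}[(1)]
\item Consider a smooth projective curve with a line bundle $\cN$ over a discrete valuation ring, and a flat sheaf $\bE$ on it. If the generic fibre of $\bE$ has a mirror filtration of class $\alpha$ and length one, then the special fibre has a mirror filtration of class $\alpha$.
\item A sheaf $E\in\Coh_{\wt\gamma}$ lies in $Z$ if and only if it has a mirror filtration of class $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Extend the filtration to $\bI\subseteq\bK\subseteq\bE$ with flat quotients. After multiplication by a high power of the uniformizer, the given isomorphism extends to a map $\Phi\colon(\bE/\bK)\otimes\cN\to\bI$ that vanishes on the special fibre. Now apply Lemma \ref{L:jantzen} below.

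(2) Necessity follows from (1). For sufficiency we use induction on the length $n$, over all algebraically closed extensions of $k$. The case $n=1$ is clear. For $n\ge2$, the composition
\[
(B_0/B_2)\otimes\cN\twoheadrightarrow(B_0/B_1)\otimes\cN\cong A_1\hookrightarrow A_2
\]
has kernel $(B_1/B_2)\otimes\cN$ and cokernel $A_2/A_1$, which are isomorphic. By Lemma \ref{L:langton} below, $(B_0/B_2)\otimes\cN$ and $A_2$ have deformations over $k[[\pi]]$ with isomorphic generic fibres. Drop $A_1$ and $B_1$ from the filtration. Deform its two outer graded pieces in this way, and keep the others constant. Since $\gr$ is smooth, this lifts to a deformation of the filtered sheaf $E$. The generic fibre has a mirror filtration of class $\alpha$ and length $n-1$. So it lies in $Z$, and hence so does $E$.
\end{proof}

The two lemmas just used are forms of the Jantzen filtration and of Langton's elementary modification \cite{Lan}. The link between non-separated points and opposite filtrations is familiar from the theory of S-completeness \cite{AHH}.

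\begin{lemma}\label{L:jantzen}
Let $\Phi\colon\bP\to\bI$ be a map of flat sheaves on a projective curve over a discrete valuation ring, with special fibre $\phi\colon P\to I$. If $\Phi$ is an isomorphism on the generic fibre, there are filtrations
\[
\im\phi=I_0\subseteq\dots\subseteq I_n=I,\qquad \ker\phi=P_0\supseteq\dots\supseteq P_n=0
\]
with $I_i/I_{i-1}\cong P_{i-1}/P_i$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer. Regard $\bP\subseteq\bI\subseteq\bI[\pi^{-1}]$, and choose $n$ with $\pi^n\bI\subseteq\bP$. Let $I_i$ be the image of $\bI\cap\pi^{-i}\bP$ in $I$, and $P_i$ the image of $\bP\cap\pi^{i+1}\bI$ in $P$. Multiplication by $\pi^i$ identifies
\[
I_i/I_{i-1}=\frac{\bI\cap\pi^{-i}\bP}{(\bI\cap\pi^{1-i}\bP)+(\pi\bI\cap\pi^{-i}\bP)}
\quad\text{with}\quad
P_{i-1}/P_i=\frac{\pi^i\bI\cap\bP}{(\pi^i\bI\cap\pi\bP)+(\pi^{i+1}\bI\cap\bP)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:langton}
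Let $\phi\colon P\to I$ be a map of sheaves on $C$ with $\ker\phi\cong\coker\phi$. Then $\phi$ is the special fibre of a map $\Phi\colon\bP\to\bI$ of flat sheaves over $k[[\pi]]$ that is an isomorphism on the generic fibre.
\end{lemma}

\begin{proof}
Put $J=\im\phi$ and $G=I/J$. Then $P$ is an extension of $J$ by $G$, with some class $y\in\Ext^1(J,G)$. As $C$ is a smooth curve, $\Ext^1(I,I)\to\Ext^1(J,G)$ is surjective. Choose a first order deformation of $I$ mapping to $y$. By smoothness of $\Coh$, it extends to a deformation $\bI$ over $k[[\pi]]$. Let $\bP\subseteq\bI$ be the preimage of $J$. The extension
\[
0\to\pi\bI/\pi\bP\to\bP/\pi\bP\to\bP/\pi\bI\to0
\]
is obtained from $0\to I\to\bI/\pi^2\bI\to I\to0$ by pulling back to $J$ and pushing out to $G$. So its class is $y$, and the inclusion $\bP\to\bI$ has special fibre $\phi$.
\end{proof}

\subsection{Specializations on the ribbon}

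Together with Proposition \ref{P:mirror}, the next statement gives Theorem A.

\begin{thm}\label{T:closure}
Inside $\cM(\wt\tau)$ we have $\ov{\cM(\tau)}\cap\cM(\wt\tau)=\Gamma^{-1}(Z)$. This set is non-empty and irreducible, and its codimension $c$ equals the codimension of $Z$ in $\Coh_{\wt\gamma}$.
\end{thm}

\begin{proof}
Let $F\in\cM(\wt\tau)$ be the special fibre of a flat family $\bF$ over $k[[\pi]]$ whose generic fibre has type $\tau$. Put $\bK=\bF^{(1)}$, and let $\bI$ be the saturation of $\cN\bF$ in $\bF$ with respect to $\pi$. Then $\bI\subseteq\bK\subseteq\bF$ has flat quotients, and restricts to a filtration $I\subseteq K\subseteq F$. The multiplication map $(\bF/\bK)\otimes\cN\to\bI$ is an isomorphism on the generic fibre. On the special fibre it has image $\cN F$ and kernel $(F^{(1)}/K)\otimes\cN$. Lemma \ref{L:jantzen} gives filtrations of $I/\cN F$ and of $F^{(1)}/K$. Together they form a mirror filtration of $\Gamma(F)$ of class $[I]-[\cN F]=\alpha$. Hence $\Gamma(F)\in Z$.

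Conversely, $\Gamma$ is open by Lemma \ref{L:Gamma}, so $\Gamma^{-1}(\rho(\cP))$ is dense in $\Gamma^{-1}(Z)$. It therefore suffices to deform to type $\tau$ a sheaf $F$ with subsheaves
\[
\cN F\subseteq I\subseteq K\subseteq F^{(1)},\qquad I/\cN F\cong(F^{(1)}/K)\otimes\cN,\qquad [I]=(r_1,d_1).
\]
Put $Q=F/K$. The multiplication map $Q\otimes\cN\to I$ has isomorphic kernel and cokernel, so Lemma \ref{L:langton} deforms it to a map $\Phi\colon\bQ\otimes\cN\to\bI$ that is an isomorphism on the generic fibre. By Lemma \ref{L:ext}, $K$ lifts to an extension $\bK$ on $C_T$ of the constant family $K/I$ by $\bI$. By the same lemma, there is an extension $\bF$ of $\bQ$ by $\bK$ on $X_T$ with multiplication map $\Phi$. Its special fibre differs from $F$ by an element of $\Ext^1_C(Q,K)$. This element lifts to $C_T$, so we may assume that the special fibre is $F$. The family $\bF$ is flat. On its generic fibre, which is torsion-free by openness, $\cN\bF$ coincides with $\bI$. So that fibre has type $\tau$.

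By Lemma \ref{L:Gamma}, the remaining assertions follow once $Z$ meets the image of $\Gamma$. If $s>0$, choose $I\subseteq K$ with $K$ locally free, as in the proof of that lemma. Then $Z$ contains the bundle $K\oplus(I\otimes\cN^{-1})$. If $s=0$, then $t>0$, and admissibility forces $\wt r_1>0$. For $p\in C$, the set $Z$ contains $\cO_{(2t+e)p}$ if $a=0$, and $V\oplus\cO_{2tp}$ for any bundle $V$ of class $\gamma$ if $a>0$.
\end{proof}

\begin{ex}\label{Ex:triple}
Irreducibility fails on $3C\subset\Tot(L)$. Consider Higgs bundles of rank three and degree zero with $\varphi^3=0\ne\varphi^2$. Let $L_1,L_2,L_3$ be the graded pieces of the flag $\ker\varphi\subset\ker\varphi^2$, and let $\fd_i$ be the divisor of $L_{i+1}\to L_i\otimes L$. Fixing the complete type amounts to fixing $(\deg\fd_1,\deg\fd_2)$. Let $\Sigma$ be the part of the stratum $(2,2)$ in the closure of the stratum $(1,1)$.

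In such a specialization, the two members of the limit flag fail to be saturated at one point each, say $p$ and $q$. The limits of $\fd_1,\fd_2$ then change by $2p-q$ and $2q-p$. So $\Sigma$ is the union of two closed sets: the one where $\fd_1$ is non-reduced, and the one where $\fd_1$ meets $\fd_2$.

Neither is all of $\Sigma$. Start from $L_1\oplus L_2\oplus L_3$, with a local basis $e_1,e_2,e_3$ and a coordinate $z$ at $p$, and let $q\neq p$. If $(\fd_1,\fd_2)=(q,q)$, modify at $p$ by the $\varphi$-stable lattices $\langle e_1,e_2,ze_3,\lambda e_3+z^{-1}e_1\rangle$. The divisors are unchanged for $\lambda\ne0$, and are $(p+q,p+q)$ for $\lambda=0$. If $(\fd_1,\fd_2)=(q,p)$, use $\langle e_1,ze_2,e_3,\lambda e_2+z^{-1}e_1\rangle$ at $p$ and the dual modification at $q$. The limit has divisors $(2p,2q)$.
\end{ex}

\section{The dimension of the intersections}\label{S:dim}

By Theorem \ref{T:closure}, it remains to compute the codimension $c$ of $Z$. The ribbon plays no further role in this section.

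\subsection{General bundles}

The statements of this subsection are essentially known. Lemma \ref{L:general}(2) is a case of Laumon's theorem on very stable bundles \cite{Lau}. Lemma \ref{L:pairs} goes back to Hirschowitz and to Russo--Teixidor \cite{RT}. We include proofs valid in every characteristic, using the dimension count of Schofield \cite{Sch}.

\begin{lemma}\label{L:general}
Let $E$ be a general vector bundle of a given class.
\begin{enumerate}[(1)]
\item Every subsheaf $E'$ satisfies $\chi([E'],[E/E'])\ge0$. In particular $E$ is semistable if $g\ge1$, and stable if $g\ge2$.
\item If $\theta\colon E\to E\otimes\omega$ satisfies $\theta^2=0$, then $\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a bounded family of bundles, the subsheaves violating (1) and the images of the maps $\theta$ have finitely many classes. So (1) follows from \eqref{E:fil}. A non-zero $\theta$ gives a point of one of the stacks $\cP$ formed with $\cN=\omega^{-1}$. By \eqref{E:dimP}, such a stack has the same dimension as $\Coh_{[E]}$. The non-empty fibres of $\rho$ have positive dimension, because $\theta$ can be rescaled. Hence $\rho$ is not dominant.
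\end{proof}

\begin{lemma}\label{L:pairs}
Let $g\ge1$.
\begin{enumerate}[(1)]
\item For effective classes $\xi,\zeta$ we have $\ext(\xi,\zeta)=\max\{0,-\chi(\xi,\zeta)\}$.
\item Let $s>0$ and let $I\subseteq K$ be general in $\Fil(\alpha,\gamma)$. If $\chi(\alpha,\kappa)\le0$, then $\Hom(I,K)=\End(I)$. If $\chi(\alpha,\kappa)>0$, then $(I,K)$ is general in $\Coh_\alpha\times\Coh_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear if one of the ranks is zero. Otherwise let $\cU\subseteq\Coh_\xi\times\Coh_\zeta$ be a product of quasi-compact dense open substacks of bundles satisfying Lemma \ref{L:general}(1). Consider the triples $(A,B,f)$ with $(A,B)\in\cU$ and $0\ne f\colon A\to B$. Divide them according to the classes $\xi',\xi'',\zeta''$ of the kernel, image and cokernel of $f$. There are finitely many pieces. Each is open in $\Fil(\xi',\xi'')\times_{\Coh_{\xi''}}\Fil(\xi'',\zeta'')$, so it is irreducible of dimension
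\begin{equation}\label{E:triples}
\dim\cU+\chi(\xi,\zeta)-\chi(\xi',\zeta'').
\end{equation}
For a non-empty piece we have
\begin{equation}\label{E:loss}
\chi(\xi',\zeta'')\ge(g-1)\rk\xi'\,\rk\zeta''\ge0.
\end{equation}
Indeed, this is obvious if $\xi'=0$ or $\rk\zeta''=0$. In the other cases Lemma \ref{L:general}(1) gives $\mu(\xi'')-\mu(\xi')\ge g-1$ and $\mu(\zeta'')-\mu(\xi'')\ge g-1$. Hence, if $\Hom(A,B)\ne0$ for a general pair, its dimension is at most $\chi(\xi,\zeta)$.

(2) Put $H=K/I$ and $\chi_0=\chi(\alpha,\kappa)=\chi(\alpha,\gamma)-s^2(g-1)$. The pair $(I,H)$ is general. If $\chi(\alpha,\gamma)\le0$, then $\chi_0\le0$ and $\Hom(I,H)=0$, and we are done. Otherwise $\Ext^1(I,H)=0$, so $K$ is a general bundle by Fact \ref{F:coh}(3). Thus $(I,K)\in\cU$, where now $(\xi,\zeta)=(\alpha,\kappa)$.

If $g=1$, then $\chi_0>0$ and both bundles are semistable, so $\Ext^1(I,K)=0$. The inclusion then extends to every deformation of the pair, which is therefore general.

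Let $g\ge2$. By \eqref{E:triples} and \eqref{E:loss}, the piece of injective maps has dimension $\dim\cU+\chi_0$, and all other pieces are smaller, since $\rk\zeta''\ge\rk\xi'$. Let $W$ be an irreducible component of the non-empty locus $\{\Hom\ne0\}\subseteq\cU$, and let $m$ be the generic value of $\dim\Hom$ on $W$. The locus is determinantal, so $W$ has codimension at most $\max\{0,1-\chi_0\}$. Also $m\ge\max\{1,\chi_0\}$. The triples over the general points of $W$ thus form a family of dimension $\dim W+m\ge\dim\cU+\chi_0$. So equality holds in both bounds, and this family is dense in the piece of injective maps. This gives $\dim\Hom(I,K)=1$ if $\chi_0\le0$, and $W=\cU$ if $\chi_0>0$.
\end{proof}

\begin{lemma}\label{L:Y}
Let $g\ge0$, and let $\xi,\zeta$ have positive rank. The set $Y_\xi\subseteq\Coh_{\xi+\zeta}$ of sheaves with a subsheaf of class $\xi$ is closed and irreducible, of codimension at least $\ext(\xi,\zeta)$.
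\end{lemma}

\begin{proof}
It is the image of $\Fil(\xi,\zeta)$ under a proper map. For $g\ge1$, use \eqref{E:fil} and Lemma \ref{L:pairs}(1). For $g=0$, let $0\to A\to E\to B\to0$ be general. Since $\Ext^1(B,B)=0$, the surjections $E\to B$ modulo automorphisms of $B$ form a family of dimension $\dim\Hom(A,B)$. By \eqref{E:fil}, the codimension is at least $\dim\Hom(A,B)-\chi(\xi,\zeta)=\ext(\xi,\zeta)$.
\end{proof}

\subsection{Deformation invariance}

Mirror filtrations allow us to change the curve, the line bundle and the characteristic.

\begin{prop}\label{P:invariance}
The codimension of $Z$ depends only on $g$, $\delta$, $\alpha$ and $\gamma$. In particular, to compute it we may assume that $k$ has characteristic zero and that $\cN^{-1}=\omega(\nu p)$ for a point $p\in C$.
\end{prop}

\begin{proof}
Consider a family of pairs $(C,\cN)$ over a discrete valuation ring. Let $Z_\eta$ and $Z_0$ be the sets attached to the two fibres, and let $\mathcal Z$ be the closure of $Z_\eta$ in the relative stack of sheaves. The relative stack $\cP$ is smooth over the base, so the special fibre of $\mathcal Z$ contains $Z_0$. Conversely, after a field extension, any point of that special fibre is the limit, along a discrete valuation ring, of a sheaf with a mirror filtration of class $\alpha$ and length one. By the two parts of Proposition \ref{P:mirror}, it lies in $Z_0$. So the special fibre of $\mathcal Z$ is $Z_0$ as a set. With its reduced structure $\mathcal Z$ is flat over the base, and therefore $Z_0$ and $Z_\eta$ have the same codimension.

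The codimension is also unchanged by field extensions. Every pair $(C,\cN)$ lifts to characteristic zero. There, any two pairs with the same $(g,\delta)$ lie, after a field extension, in a family over a smooth connected curve.
\end{proof}

\subsection{The codimension formula}

\begin{thm}\label{T:codim}
The codimension $c$ of $Z$ is given by the formulas of Theorem B. Moreover, if $\nu>0$ and $s>0$, then $Z=Y_\alpha\cap Y_\kappa$ in $\Coh_{\wt\gamma}$.
\end{thm}

\begin{proof}
Let $f$ be the dimension of a general fibre of $\rho\colon\cP\to Z$. By \eqref{E:dimP}, $c=f-s(s+a)\nu$.

Suppose first that $s=0$. At a general point of $\cP$ we have $I=\cO_\fd$, with $\fd$ reduced of degree $t$. If $a>0$, then $E/I$ is locally free, so $I$ is the torsion subsheaf of $E$. The fibre consists of the surjections $(E/I)\otimes\cN\to I$, and $f=at$. If $a=0$, then $E$ is the structure sheaf of a divisor. It has finitely many subsheaves, and those of length $t$ have $t$-dimensional automorphism groups. So $f=t$.

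From now on $s>0$, and we make the assumptions of Proposition \ref{P:invariance}. A general point of $\cP$ consists of a general inclusion $\phi\colon I\to K$ in $\Fil(\alpha,\gamma)$ and a general class
\[
x=[0\to K\to E\to Q\to0]\in\Ext^1(Q,K),\qquad Q=I\otimes\omega(\nu p).
\]
Here $I$ and $K$ are vector bundles. With $H=K/I$, the pair $(I,H)$ is general, and in particular $H$ is locally free at $p$.

The fibre $\rho^{-1}(E)$ parametrizes subsheaves $K'\subseteq E$ of class $\kappa$ with an injection $(E/K')\otimes\cN\to K'$. By generic smoothness, $f$ is the dimension of its tangent space at $(K,\phi)$. A first order motion of $K$ inside $E$ is an element $u\in\Hom(K,Q)$. Choose local splittings $\sigma_i\colon Q\to E$, with associated retractions $p_i\colon E\to K$, so that $x$ is represented by $x_{ij}=\sigma_j-\sigma_i$. The motion is given locally by $1+\epsilon\sigma_iup_i$. The difference $\sigma_jup_j-\sigma_iup_i$ acts as $x_{ij}u$ on $K$ and as $-ux_{ij}$ on $Q$. Hence the obstruction to extending $\phi$ is given by
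\[
\partial\colon\Hom(K,Q)\to\Ext^1(I,K),\qquad \partial(u)=xu\phi+\phi ux,
\]
where we omit twists of maps by line bundles. Using \eqref{E:dimP}, we obtain
\begin{equation}\label{E:fc}
f=\dim\Hom(I,K)+\dim\ker\partial,\qquad c=\dim\Ext^1(K,Q)+\dim\coker\partial .
\end{equation}

If $a>0$, then $H$ is locally free, and dualizing $E$ replaces $(\alpha,\gamma,\beta)$ by $(\beta^*,\gamma^*,\alpha^*)$, where $(r,d)^*=(r,-d)$. This changes neither $c$ nor the formulas to be proved. It exchanges $\chi(\alpha,\gamma)$ with $\chi(\gamma,\beta)$, and likewise for $\ext$.

\smallskip
\noindent\underline{Case I:} $\nu>0$.

We may assume that $\Ext^1(I,H)=0$. This is automatic if $a=0$. If $a>0$, by duality it suffices that one of $\Ext^1(I,H)$ and $\Ext^1(H,Q)$ vanishes. For $g\ge1$ this follows from \eqref{E:num} and Lemma \ref{L:pairs}(1). For $g=0$, non-vanishing of both would give
\[
\lfloor\mu(H)\rfloor-\lceil\mu(I)\rceil\le-2,\qquad \lfloor\mu(I)\rfloor+\delta-\lceil\mu(H)\rceil\le-2.
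\]
Adding these gives $\delta\le-2$, contrary to $\nu>0$.

By Lemma \ref{L:key} below, $\partial$ is surjective, so $c=\dim\Ext^1(K,Q)$. We claim that this equals $\ext(\kappa,\beta)$. The claim is clear when $(I,K)$ is a general pair. That is the case if $g\ge1$ and $\chi(\alpha,\kappa)>0$, by Lemma \ref{L:pairs}(2). It is also the case if $g=0$, because $K$ is general by Fact \ref{F:coh}(3), and general bundles on $\mathbb P^1$ are rigid. In the remaining case, $\Hom(I,K)=\End(I)$ and $I$ is semistable. As $I$ is a subbundle of $K$ near $p$,
\[
\Ext^1(K,Q)^*=\Hom(I,K(-\nu p))=\Hom(I,I(-\nu p))=0,
\]
and the claim follows by semicontinuity.

Undoing the duality, we have shown that $c$ is one of the numbers $\ext(\alpha,\gamma+\beta)$ and $\ext(\kappa,\beta)$. These depend only on $g$ and the classes, so the same holds for the original $k$, $C$ and $\cN$. There we have $Z\subseteq Y_\alpha\cap Y_\kappa$. By Lemma \ref{L:Y}, $c$ is the larger of the two numbers, and $Z$ equals one of the irreducible sets $Y_\alpha$, $Y_\kappa$. Hence $Z=Y_\alpha\cap Y_\kappa$. For $g\ge1$, the formula in Theorem B follows from Lemma \ref{L:pairs}(1), since $h\le s\le s(s+a)\nu$.

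\smallskip
\noindent\underline{Case II:} $\nu\le0$ and $g\ge1$.

We may assume that $\chi(\alpha,\gamma)\ge\chi(\gamma,\beta)$; this is automatic if $a=0$. Then $\chi(\gamma,\beta)\le0$ by \eqref{E:num}, so $\Hom(H,Q)=0$. By Lemma \ref{L:key}, $\partial$ is injective, and $f=\dim\Hom(I,K)$.

We have $\dim\End(I)=h$. Indeed, $I$ is stable for $g\ge2$. For $g=1$ it is a sum of $\gcd(s,t)$ pairwise non-isomorphic stable bundles of the same slope \cite{At,Tu}. Lemma \ref{L:pairs} now gives $f=\max\{h,\chi(\alpha,\kappa)\}$, and therefore
\[
c=\max\{h-s(s+a)\nu,\ -\chi(\kappa,\beta)\}.
\]
The first term is positive, and the second is at least $-\chi(\alpha,\gamma+\beta)$. So this is the stated formula.

\smallskip
\noindent\underline{Case III:} $\nu\le0$ and $g=0$.

Here $\delta\le-2$ and $I$ is balanced. So $\Hom(I,Q)=0$ and $\Ext^1(Q,Q)=\Ext^1(I,I)=0$. Thus $u\phi=0$ and $ux=0$ for all $u$, and $\partial=0$. By \eqref{E:fc} and the same vanishings,
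\[
c=\dim\Ext^1(K,Q)+\dim\Ext^1(I,K)=\ext(\gamma,\beta)+\dim\Ext^1(I,Q)+\ext(\alpha,\gamma).
\]
Both $I$ and $Q$ are balanced, so the middle term is $\ext(\alpha,\beta)$.
\end{proof}

The next lemma is the reason for the choice $\cN^{-1}=\omega(\nu p)$.

\begin{lemma}\label{L:key}
Keep the notation of the preceding proof.
\begin{enumerate}[(1)]
\item If $\nu\le0$ and $\Hom(H,Q)=0$, then $\partial$ is injective.
\item If $\nu\ge0$ and $\Ext^1(I,H)=0$, then $\partial$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=\Hom(K,I\otimes\omega(\nu p))$ and $V=\Hom(K,I\otimes\omega)=\Ext^1(I,K)^*$. By Serre duality and the cyclic invariance of the trace, $\partial$ corresponds to the bilinear form
\[
b_x\colon U\times V\to k,\qquad b_x(u,v)=x(u\phi v+v\phi u),
\]
where $x$ is viewed as a linear form on $\Hom(K,Q\otimes\omega)$. We have $U\subseteq V$ in case (1) and $V\subseteq U$ in case (2). In both cases $b_x$ is symmetric on the smaller space.

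Let $w$ lie in the left kernel of $b_x$ in case (1), or in the right kernel in case (2). We must show that $w=0$. The element $w$ belongs to the smaller space, so by symmetry it lies in both kernels. As $x$ is general, $b_x$ has maximal rank among the forms $b_y$. If $b_y(w,w)\ne0$ for some $y$, then $b_{x+\lambda y}$ would have larger rank for general $\lambda\in k$. Hence $b_y(w,w)=0$ for all $y$, which means that $2w\phi w=0$.

It follows that $\theta=w\phi\colon I\to I\otimes\omega$ has square zero, and $\theta=0$ by Lemma \ref{L:general}(2). So $w$ factors through $H$. It then lies in $\Hom(H,Q)$ in case (1), and in $\Hom(H,I\otimes\omega)=\Ext^1(I,H)^*$ in case (2). Thus $w=0$.
\end{proof}

\section{Containments and irreducible components}\label{S:contain}

We now read off the containment order and its maximal elements.

\begin{proof}[Proof of Theorem C]
(1) As $\cM(\wt\tau)$ is irreducible, containment means $c=0$. By Theorem B this forces $s>0$ and $\nu>0$; for $g=0$ and $\nu\le0$, note that $\ext(\alpha,\beta)\ge-\chi(\alpha,\beta)>0$.

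Let $s,\nu>0$. If $g\ge1$, then $c=0$ if and only if $\chi(\alpha,\gamma+\beta)$ and $\chi(\alpha+\gamma,\beta)$ are both non-negative. By \eqref{E:num}, their sum is $s(\wt a\nu+2s(g-1))$ and their difference is $\wt ae-a\wt e$. If $g=0$, use that for classes of positive rank $\ext(\xi,\zeta)=0$ if and only if $\lceil\mu(\xi)\rceil\le\lfloor\mu(\zeta)\rfloor+1$.

(2) For $1\le j\le\rk E$, a sheaf $E$ has a subsheaf of class $(j,d)$ if and only if $d\le m_j(E)$. Now apply Theorem \ref{T:closure} and the equality $Z=Y_\alpha\cap Y_\kappa$, where $\kappa=(\wt a-s,\ \wt e-t-s\delta)$.
\end{proof}

\begin{cor}\label{C:comp}
The closure of $\cM(\wt\tau)$ is an irreducible component of $\cM_X(R,D)$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\nu\le0$;
\item $\wt a\le1$;
\item $(g,\delta)=(0,-1)$ and $\wt a$ divides $\wt e$.
\end{enumerate}
\end{cor}

\begin{proof}
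The stratification is locally finite, so we must decide when $\cM(\wt\tau)$ lies in no other closure. This is so in cases (i) and (ii), by Theorem C and the equality $\wt a=a+2s$. Let $\nu>0$ and $\wt a\ge2$.

If $g\ge1$, take $s=1$. Changing $t$ by one changes $\wt ae-a\wt e$ by $2\wt a$, so we can arrange $-\wt a<\wt ae-a\wt e\le\wt a$. If $a=0$ this gives $e\in\{0,1\}$, so the resulting type $\tau$ is always admissible. By Theorem C, $\cM(\wt\tau)\subseteq\ov{\cM(\tau)}$.

If $g=0$, the balanced bundle $E$ is a dense open point of $\Coh_{\wt\gamma}$. So it lies in one of the sets $Z$ if and only if it lies in the corresponding $\rho(\cP)$. This happens for some $\tau$ if and only if there is a non-zero map $E\to E(\delta)$ of square zero. For $\delta\ge0$ there always is one. For $\delta=-1$ there is one exactly when $E$ has summands of different degrees.
\end{proof}

\begin{rmk}
Cases (i) and (ii) are those of \cite[Thm.~B]{SV}, where case (iii) is missing. The simplest example is $F=\cO_C^{\oplus2}$ on the double of a $(-1)$-curve. Lemma \ref{L:ext} gives $\Ext^1_X(F,F)=0$, so $F$ is not a limit of generalized line bundles.
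\end{rmk}

\section{The (semi)stable locus}\label{S:ss}

Stability on $X$ is defined by the slope $(d_0+d_1)/(r_0+r_1)$. The semistable and stable loci are open and of finite type. We construct the sheaves of Theorem D from iterated extensions on $C$.

\begin{proof}[Proof of Theorem D]
Let $F_i$ be a (semi)stable sheaf of type $\tau_i$. Put $\alpha_0=[\cN F_0]$ and $\alpha_i=[\cN F_i]-[\cN F_{i-1}]$ for $i\ge1$, and let $\beta_i$ be the twist of $\alpha_i$ by $\cN^{-1}$. Consider the sequence of effective classes
\[
\alpha_0,\dots,\alpha_n,\ \gamma_{\tau_n},\ \beta_n,\dots,\beta_0,
\]
with zero terms omitted. Its sum is $(R,D)$, and its partial sums are the classes of the subsheaves $\cN F_i$ and $F_i^{(1)}$ of $F_i$. So Lemma \ref{L:iterated} below applies. Choose $H$ of class $\gamma_{\tau_n}$ and $G_i$ of class $\alpha_i$ so that $H$, $G_i$ and $G_i\otimes\cN^{-1}$ all lie in the open substacks given by that lemma. We obtain a (semi)stable bundle $E$ on $C$ with a filtration whose graded pieces are
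\[
G_0,\dots,G_n,\ H,\ G_n\otimes\cN^{-1},\dots,G_0\otimes\cN^{-1}.
\]
Let $K$ be the kernel of $E\to G_0\otimes\cN^{-1}$. Then $K/G_0$ has a mirror filtration of class $\alpha_1+\dots+\alpha_i$ for each $i\ge1$.

By Lemma \ref{L:ext}, there is $\sigma\in\Ext^1_X(G_0\otimes\cN^{-1},K)$ whose multiplication map is the inclusion $G_0\subseteq K$. For $\lambda\ne0$, the extension $[E]+\lambda\sigma$ is a sheaf $F$ of type $\tau_0$ with $\Gamma(F)=K/G_0$. By Theorem A it lies in every $\ov{\cM(\tau_i)}$. By openness it is (semi)stable for general $\lambda$.

For the last assertion, take all the finitely many types of (semi)stable sheaves. This set is non-empty by Lemma \ref{L:general}(1). Each irreducible component of the (semi)stable locus is the closure in that locus of one of these strata, and the locus surjects onto its moduli space.
\end{proof}

The following lemma is a version of Lange's conjecture, proved for two pieces in \cite{RT} and for several pieces on a general curve in \cite{Te}. We need an arbitrary curve, torsion pieces, and pieces that are general one at a time but not jointly. Put $\langle(r,d),(r',d')\rangle=rd'-r'd$, and give non-zero torsion sheaves slope $+\infty$. Call $E$ semistable if $\langle[E'],[E/E']\rangle\ge0$ for all $E'\subseteq E$. In positive rank this is the usual notion.

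\begin{lemma}\label{L:iterated}
Let $g\ge1$. Let $\xi_1,\dots,\xi_n$ be non-zero effective classes with sum $\xi$, such that $\mu(\xi_1+\dots+\xi_i)\le\mu(\xi)$ for $1\le i<n$. There are dense open substacks $\cU_i\subseteq\Coh_{\xi_i}$ such that, for every $G_\bullet\in\prod\cU_i$, the general $E\in\gr^{-1}(G_\bullet)$ is semistable. If $g\ge2$, $\rk\xi>0$ and the inequalities are strict, then $E$ is stable.
\end{lemma}

\begin{proof}
A subsheaf $E'\subseteq E$ induces subsheaves $G'_i\subseteq G_i$. Put $\xi'_i=[G'_i]$ and $\xi''_i=\xi_i-\xi'_i$, with ranks $r'_i$ and $r''_i$. Then
\begin{equation}\label{E:three}
\langle[E'],[E/E']\rangle=S_1(E')+S_2(E')+(g-1)\sum_{i\le j}r'_jr''_i,
\end{equation}
where
\[
S_1(E')=\sum_{i\le j}\chi(\xi'_j,\xi''_i),\qquad S_2(E')=\sum_{i<j}\langle\xi'_i,\xi''_j\rangle .
\]

\smallskip
\noindent\underline{Claim:} The $\cU_i$ can be chosen so that, for general $E$, we have $S_1(E')\ge0$ whenever the left side of \eqref{E:three} is at most zero.

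Take the $\cU_i$ quasi-compact. Then only finitely many sequences $(\xi'_i)$ arise from such $E'$. By \eqref{E:fil}, after shrinking the $\cU_i$, the subsheaves of $G_i$ of each of these classes form a Quot scheme that is empty or of dimension at most $\chi(\xi'_i,\xi''_i)$. Fix the $G'_i$ and build $E'\subseteq E$ one step at a time. Given $E'_{j-1}\subseteq E_{j-1}$, the class of $E_j$ must lie in the kernel of the surjection
\[
\Ext^1(G_j,E_{j-1})\to\Ext^1(G'_j,E_{j-1}/E'_{j-1}).
\]
The choices of $E'_j$ then form a torsor under $\Hom(G'_j,E_{j-1}/E'_{j-1})$. So the pairs $E'\subseteq E$ with given $(\xi'_i)$ form a stack of dimension at most $\dim\gr^{-1}(G_\bullet)+S_1(E')$. If $S_1(E')<0$, it does not dominate $\gr^{-1}(G_\bullet)$. This proves the claim.

\smallskip
We now show by induction on $n$, shrinking the $\cU_i$ as needed, that the general $E$ is semistable and satisfies $S_2(E')\ge0$ for all $E'$. For $n=1$ we have $S_2=0$. For $n>1$, choose $m<n$ maximizing $\mu(\xi_1+\dots+\xi_m)$. Then $\xi_1,\dots,\xi_m$ satisfies the hypothesis of the lemma. So does $\xi_{m+1},\dots,\xi_n$, because for $m<i<n$
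\[
\mu(\xi_{m+1}+\dots+\xi_i)\le\mu(\xi_1+\dots+\xi_m)\le\mu(\xi)\le\mu(\xi_{m+1}+\dots+\xi_n).
\]
Hence the inductive assertion holds for $K=E_m$ and $Q=E/E_m$, and $\mu(K)\le\mu(Q)$. Let $K'$ and $Q'$ be the subsheaves induced by $E'$. Then
\[
S_2(E')=S_2(K')+S_2(Q')+\langle[K'],[Q/Q']\rangle\ge0,
\]
where the last term is non-negative by the semistability of $K$ and $Q$. For every $n$, it now follows from the claim that if the left side of \eqref{E:three} is at most zero, then all three terms on the right vanish. So $E$ is semistable.

Finally, under the stronger hypotheses, suppose that $0\ne E'\subsetneq E$ has the same slope as $E$. Then $E/E'$ is a non-zero vector bundle. Let $l$ be the least index with $r''_l>0$. The image of $E_{l-1}$ in $E/E'$ has rank zero, so $\xi''_i=0$ for $i<l$. The vanishing of the last term of \eqref{E:three} gives $r'_j=0$ for $j\ge l$. Therefore
\[
0=S_1(E')=-\sum_{l\le i\le j}r''_i\deg\xi'_j,
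\]
which forces $\xi'_j=0$ for $j\ge l$. Thus $E'=E_{l-1}$, contradicting the strict inequalities.
\end{proof}

\end{document}
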